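\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\GA}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
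\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\title{Conjugacy separability of tree lattices and of arithmetic groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a congruence subgroup of a simply connected isotropic simple group over a global function field of odd characteristic is conjugacy separable if and only if its congruence kernel is infinite, and that the same is true of subgroup conjugacy separability. This fails for general arithmetic subgroups: in rank one, and in any characteristic, finite quotients detect the conjugacy of tuples exactly when a congruence condition holds at every cusp. We also show that a lattice in a simple group of rank one over a non-archimedean local field is hereditarily conjugacy separable if and only if it is cocompact or the unipotent radical of a minimal parabolic subgroup is commutative. The starting point is a theorem on residually finite fundamental groups of arbitrary graphs of finite groups. In such a group, the conjugacy classes and normalisers of infinite finitely generated subgroups can be read from the profinite completion. Aguiar and Zalesskii had treated the virtually free case.
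\end{abstract}

\section{Introduction}

A group is conjugacy separable if any two non-conjugate elements remain non-conjugate in some finite quotient. In 1972 Stebe \cite{Stebe} proved that $GL_2(\mathbb Z)$ has this property and that $GL_n(\mathbb Z)$ does not for $n\geq 3$. The negative part rests on the congruence subgroup property, and it extends to many other arithmetic groups over number fields \cite[Chapter 8]{PR}. Positive results, such as the one for Bianchi groups \cite{CZBianchi}, usually come from an action of the profinite completion on a profinite tree. These examples have led to the expectation that an arithmetic group is conjugacy separable precisely when its congruence kernel is infinite.

Over a global function field every arithmetic group of rank one is the fundamental group of a graph of finite groups. Unless the group is cocompact, however, the graph is infinite and the orders of the vertex groups are unbounded. The methods of Ribes' book \cite{Ribes} are designed for finite graphs. For a finitely generated virtually free group they give subgroup conjugacy separability \cite{CZ} and the density of the normaliser of a finitely generated subgroup in the profinite normaliser \cite{RZnorm}. Aguiar and Zalesskii \cite{AZ} extended both statements to arbitrary virtually free groups, that is, to infinite graphs of finite groups of bounded order.

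Our first result removes the bound. For subgroups $H,K$ of $G$, the \emph{transporter} $\Tr_G(H,K)$ is the set of $g\in G$ with $gHg^{-1}=K$. The transporter $\Tr_G(x,y)$ of two tuples $x,y\in G^n$ is defined in the same way. A bar denotes closure in $\wh G$.

\begin{theorem}\label{A}
Let $G$ be a residually finite group acting on a tree with finite vertex stabilisers.
\begin{enumerate}[(a)]
\item Every product $H_1\cdots H_n$ of finitely generated subgroups is closed in the profinite topology of $G$.
\item If $H$ and $K$ are finitely generated subgroups and $H$ is infinite, then
\[\Tr_{\wh G}(\ov H,\ov K)=\ov{\Tr_G(H,K)}.\]
Likewise $\Tr_{\wh G}(x,y)=\ov{\Tr_G(x,y)}$ if the tuple $x$ generates an infinite subgroup.
\end{enumerate}
\end{theorem}

Say that a residually finite group has \emph{dense transporters} if the equalities in (b) hold for all finitely generated subgroups and all tuples. This property passes to subgroups of finite index. It implies conjugacy separability, subgroup conjugacy separability and the density of normalisers.

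Theorem \ref{A} reduces these questions to finite subgroups, where the behaviour is no longer that of virtually free groups. For lattices in groups of rank one, arithmetic or not, we find the exact dividing line. From now on $\bG$ denotes a simply connected absolutely almost simple algebraic group.

\begin{theorem}\label{B}
Let $\bG$ have rank one over a non-archimedean local field $k$, and let $\bU$ be the unipotent radical of a minimal parabolic $k$-subgroup. For a lattice $\G$ in $\bG(k)$ the following are equivalent:
\begin{enumerate}[(a)]
\item every subgroup of finite index in $\G$ is conjugacy separable;
\item $\G$ is residually finite and $N_{\wh\G}(\ov H)=\ov{N_\G(H)}$ for every finitely generated $H\leq\G$;
\item $\G$ is residually finite and has dense transporters;
\item $\G$ is cocompact or $\bU$ is commutative.
\end{enumerate}
\end{theorem}

Thus every lattice in $SL_2(\F_q((t)))$ has these properties, and no non-cocompact lattice in $SU_3$ has them.

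We turn to arithmetic groups. Let $\bG$ be defined over a global function field $K$, let $S$ be a finite non-empty set of places, let $\OO$ be the ring of $S$-integers, and put $\rk_S\bG=\sum_{v\in S}\rk_{K_v}\bG$. Suppose that $\rk_S\bG=1$ and that $\G\leq\bG(K)$ is $S$-arithmetic. The cusps of $\G$ are the proper parabolic $K$-subgroups $\bP$. If $\bU$ is the unipotent radical of $\bP$, then the quotient $W$ of $\bU(K)$ by its centre is a vector space over $K$. We say that $\G$ is \emph{congruence at $\bP$} if the image of $\G\cap\bU(K)$ in $W$ contains an $\OO$-lattice of $W$.

\begin{theorem}\label{C}
Let $\rk_S\bG=1$. An $S$-arithmetic subgroup $\G$ of $\bG(K)$ is simultaneously conjugacy separable if and only if it is congruence at every cusp. In that case $\G$ is conjugacy separable and subgroup conjugacy separable. This applies to every congruence subgroup.
\end{theorem}

By Theorems \ref{B} and \ref{C}, a non-cocompact congruence lattice in $SU_3$ is conjugacy separable but has a subgroup of finite index which is not. Groups with this behaviour were first constructed in \cite{CZfinite} and \cite{MM}. Here they occur among the classical arithmetic groups.

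The remaining direction is the function field version of the results quoted in the first paragraph.

\begin{theorem}\label{D}
An infinite $S$-arithmetic subgroup of $\bG(K)$ with finite congruence kernel is neither conjugacy separable nor subgroup conjugacy separable.
\end{theorem}

Serre's conjecture predicts that the congruence kernel is finite whenever $\rk_S\bG\geq2$. By the work of Raghunathan \cite{Rag1,Rag2} (see also \cite{PrRa}) this is true if $\bG$ is $K$-isotropic and the characteristic is odd. Hence Theorems \ref{C} and \ref{D} give the following.

\begin{corollary}\label{E}
Let $\bG$ be isotropic over a global function field $K$ of odd characteristic. For an $S$-congruence subgroup $\G$ of $\bG(K)$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\G$ is conjugacy separable;
\item $\G$ is subgroup conjugacy separable;
\item the congruence kernel of $\G$ is infinite;
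\item $\rk_S\bG=1$.
\end{enumerate}
\end{corollary}

Isotropy and odd characteristic are used only to quote the finiteness of the congruence kernel. The equivalence holds for infinite congruence subgroups whenever Serre's conjecture does. We do not settle the groups of higher rank for which that conjecture is open.

The plan of the paper is the following. Section 2 collects the facts on virtually free groups and on groups of rank one that we use. In Section 3 we prove Theorem \ref{A} by embedding finitely generated subgroups into finitely generated virtually free quotients; the profinite graph of groups of \cite{AZ} is not needed. Section 4 reduces the conjugacy of finite subgroups to the vertex groups of a finite splitting. Theorem \ref{B} is proved in Section 5, and Theorems \ref{C} and \ref{D} in Section 6.

\section*{Notation}

A residually finite group $G$ is regarded as a subgroup of its profinite completion $\wh G$. By compactness, two tuples are conjugate in all finite quotients of $G$ if and only if they are conjugate in $\wh G$. The same holds for two subgroups and their closures. The group $G$ is \emph{simultaneously conjugacy separable} if finite tuples that are conjugate in $\wh G$ are conjugate in $G$. Following \cite{BG}, it is \emph{subgroup conjugacy separable} if finitely generated subgroups with conjugate closures are conjugate.

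For homomorphisms $\alpha,\beta:H\to G$ we write $\Tr_G(\alpha,\beta)$ for the set of $g$ with $g\alpha(h)g^{-1}=\beta(h)$ for all $h\in H$, and we say that such a $g$ conjugates $\alpha$ to $\beta$. Commutators are $[x,y]=xyx^{-1}y^{-1}$. After subdividing, we assume that all actions on trees are without inversions. For Bass--Serre theory we refer to \cite{Serre}.

The ring of adeles of $K$ away from $S$ is denoted by $\A$. The \emph{congruence topology} on the $K$-points of an affine $K$-variety is the one induced from its $\A$-points, so $K$-morphisms are continuous. On a finite-dimensional $K$-vector space, a basis of neighbourhoods of $0$ is given by the \emph{$\OO$-lattices}, the finitely generated $\OO$-submodules that span the space. An $S$-arithmetic subgroup $\G$ is a \emph{congruence subgroup} if it is open in $\bG(K)$. Its \emph{congruence kernel} is the kernel of $\wh\G\to\bG(\A)$. Whether this kernel is finite depends only on $\bG$ and $S$.

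\section{Preliminaries}

We begin with finitely generated virtually free groups. The following proposition is a combination of known results.

\begin{prop}\label{vf}
Let $R$ be a finitely generated virtually free group. Then products of finitely many finitely generated subgroups are closed in $R$, and $R$ has dense transporters.
\end{prop}

\begin{proof}
The first statement is the Ribes--Zalesskii product theorem \cite{RZprod}, which passes to finite extensions (see \cite{Ribes}). By \cite{CZ}, $R$ is subgroup conjugacy separable, and by \cite{RZnorm} we have $N_{\wh R}(\ov H)=\ov{N_R(H)}$ for finitely generated $H$. A non-empty transporter is a coset of a normaliser, so transporters of subgroups are dense.

Let $x\in R$. The centraliser $C_R(x)$ is finitely generated and has finite index in $N_R(\langle x\rangle)$. An element of $C_{\wh R}(x)$ therefore has the form $nc$ with $n\in N_R(\langle x\rangle)$ and $c\in\ov{C_R(x)}$, and then $n$ centralises $x$. Thus $C_{\wh R}(x)=\ov{C_R(x)}$. As $R$ is conjugacy separable \cite{Dyer1}, transporters of single elements are dense.

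The transporter of two tuples is the intersection of the transporters of their entries, and $R$ has the Howson property. So it remains to see that $\ov{aA}\cap\ov{bB}=\ov{aA\cap bB}$ for finitely generated subgroups $A,B$. If the left side is non-empty, then $a^{-1}b\in\ov A\,\ov B\cap R=AB$, and we may assume that $a=b$. Finally $\ov A\cap\ov B=\ov{A\cap B}$ by \cite[Proposition 2.4]{WZ}.
\end{proof}

Next let $\bG$ have rank one over a field $F$. Let $\bP=\bM\bU$ be a Levi decomposition of a minimal parabolic $F$-subgroup, and let $a$ be the indivisible positive relative root. We use the following standard facts \cite{BT}.

\begin{enumerate}[(U1)]
\item The root subgroup $\bU_{2a}$, trivial if $2a$ is not a root, is central in $\bU$. The groups $Z=\bU_{2a}(F)$ and $V=(\bU/\bU_{2a})(F)$ are finite-dimensional $F$-vector spaces on which $\bP(F)$ acts linearly. The projection $\bU(F)\to V$, written $u\mapsto\dot u$, has a section given by an $F$-morphism of varieties.
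\item There is an alternating $F$-bilinear $\bP(F)$-equivariant map $\omega:V\times V\to Z$ with $[u,u']=\omega(\dot u,\dot u')$.
\item Distinct minimal parabolic $F$-subgroups are opposite. Hence, if $g\in\bG(F)$ conjugates a non-trivial element of $\bU(F)$ into $\bU(F)$, then $g\in\bP(F)$.
\end{enumerate}

The quotient $W$ of $\bU(F)$ by its centre is the quotient of $V$ by the radical of $\omega$. We keep the notation $\omega$ and $\dot u$ when working in $W$. In characteristic $p$ the group $\bU(F)$ is nilpotent of exponent dividing $p^2$, and so is locally finite.

\begin{df}[Cusp]
Let $\bG$ have rank one over a non-archimedean local field $k$, and let $\G$ be a lattice in $\bG(k)$. A \emph{cusp} of $\G$ is a minimal parabolic $k$-subgroup $\bP$ such that $\G\cap\bU(k)$ is cocompact in $\bU(k)$. We call $\G\cap\bP(k)$ a \emph{cusp group}.
\end{df}

The lattice $\G$ acts on the Bruhat--Tits tree with finite vertex stabilisers. By the work of Raghunathan \cite{Rag3} and Lubotzky \cite[Section 6]{Lub} (see also \cite{Baum}), the quotient is a finite graph with finitely many cuspidal rays attached. Collapsing each ray to a point gives the form of their theorem that we need.

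\begin{theo}[Raghunathan, Lubotzky]\label{structure}
The lattice $\G$ is the fundamental group of a finite graph of groups whose edge groups are finite and whose vertex groups are finite or cusp groups. For every cusp, $\G\cap\bU(k)$ has finite index in $\G\cap\bP(k)$. A cusp group occurs as a vertex group if and only if $\G$ is not cocompact, and in that case $k$ has positive characteristic.
\end{theo}

Now let $K$ be a global function field, let $\rk_S\bG=1$, and let $v$ be the place of $S$ at which $\bG$ is isotropic. By reduction theory \cite{Harder} (see also \cite{MPSZ}), an $S$-arithmetic subgroup is a lattice in $\bG(K_v)$ whose cusps are the proper parabolic $K$-subgroups. If there is a cusp, then $S=\{v\}$ and $\rk_K\bG=1$.

\section{Closure of transporters}

In this section $G$ is a residually finite group acting on a tree $T$ with finite vertex stabilisers. We may assume that $T$ has an edge.

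\begin{lemma}\label{quotient}
Let $L\leq G$, and let $X$ be an $L$-invariant subtree with at least one edge and with $L\backslash X$ finite. Let $N_0$ be a normal subgroup of finite index in $G$. Then there are a normal subgroup $M\leq N_0$ of $G$, a tree $T'$ on which $R=G/M$ acts, and an equivariant map $\pi:T\to T'$, possibly collapsing edges, such that:
\begin{enumerate}[(a)]
\item $R$ is finitely generated and virtually free;
\item $\pi$ maps $X$ isomorphically onto a subtree of $T'$;
\item two edges of $GX$ with the same image under $\pi$ lie in the same $M$-orbit;
\item $L\cap M=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_0$ be the tree obtained from $T$ by collapsing all edges outside $GX$. Then $X$ embeds in $T_0$ and $G\backslash T_0$ is finite.

The tree $X$ is locally finite, because $L$ acts on it with finite stabilisers and finite quotient. So there are finitely many $L$-orbits of pairs $(e,e')$ of distinct edges of $X$ with a common vertex. For each such pair the set $\{g\in G\mid ge=e'\}$ is finite and does not contain $1$. Choose a normal subgroup $N\leq N_0$ of finite index in $G$ that misses all these sets and meets the stabilisers of the edges of $X$ trivially. Put
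\[M=\langle N\cap G_w\mid w\in V(T_0)\rangle,\qquad T'=M\backslash T_0.\]
Since $M$ is generated by elements that fix a vertex, $T'$ is a tree. The stabiliser in $R$ of the image of $w$ is a quotient of the finite group $G_w/(N\cap G_w)$, and $R\backslash T'$ is finite. This gives (a), and (c) holds by construction.

As $M\leq N$, adjacent edges of $X$ have distinct images in $T'$. A locally injective map of trees is injective, so (b) holds. By (b), an element of $L\cap M$ acts trivially on $X$. It therefore lies in $N$ and in the stabiliser of an edge of $X$, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(a) Let $g\notin H_1\cdots H_n$ and put $L=\langle H_1,\dots,H_n,g\rangle$. Being finitely generated, $L$ has an invariant subtree as in Lemma \ref{quotient}. Hence $L$ embeds in a finitely generated virtually free quotient $R$ of $G$. By Proposition \ref{vf}, some finite quotient of $R$ separates $g$ from $H_1\cdots H_n$.

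(b) If $K$ is finite, both transporters are empty, so let $K$ be infinite. Then $H$ and $K$ fix no vertex. They have unique minimal invariant subtrees $X_H$ and $X_K$, on which they act with finite quotient. Fix an edge $e$ of $X_H$ and representatives $e_1,\dots,e_r$ of the $K$-orbits of edges of $X_K$. The set
\[\Sigma=\{g\in G\mid ge\in\{e_1,\dots,e_r\}\}\]
is finite. Let $L=\langle H,K,\Sigma\rangle$. Its minimal subtree $X$ contains $X_H$ and $X_K$. Take any normal subgroup $N_0$ of finite index, apply Lemma \ref{quotient}, and identify $L$ with its image in $R$.

We claim that $\Tr_R(H,K)\subseteq L$. Let $u\in\Tr_R(H,K)$. The subtrees $\pi(X_H)$ and $\pi(X_K)$ are the minimal subtrees of $H$ and $K$ in $T'$, so $u\pi(X_H)=\pi(X_K)$. Hence $ku\pi(e)=\pi(e_i)$ for some $k\in K$ and some $i$. By Lemma \ref{quotient}(c), some preimage of $ku$ in $G$ sends $e$ to $e_i$, and so lies in $\Sigma$. This proves the claim.

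Now let $\gamma\in\Tr_{\wh G}(\ov H,\ov K)$. By Proposition \ref{vf} there is $u\in\Tr_R(H,K)$ with the same image as $\gamma$ in $G/N_0$. By the claim $u\in L$. Since $L$ embeds in $R$, the equality $uHu^{-1}=K$ holds in $G$. As $N_0$ was arbitrary, $\gamma\in\ov{\Tr_G(H,K)}$. The reverse inclusion is clear.

For tuples take $H=\langle x\rangle$ and $K=\langle y\rangle$. Then $\Tr_R(x,y)\subseteq\Tr_R(H,K)\subseteq L$, and the last paragraph applies without change.
\end{proof}

\section{Conjugacy of finite subgroups}

Let $G=\pi_1(\GA,Y)$, where $Y$ is a finite graph, the edge groups are finite and the vertex groups are residually finite. For an oriented edge $e$ with reverse $\bar e$, let $\partial_e$ be the embedding of $\GA(e)$ in the group of its initial vertex. The stable letters satisfy $t_e\partial_{\bar e}(x)t_e^{-1}=\partial_e(x)$.

Suppose that for every vertex $u$ we are given a normal subgroup $N_u$ of finite index in $\GA(u)$ that meets the incident edge groups trivially. The groups $\GA(u)/N_u$ and the original edge groups form a finite graph of finite groups. Its fundamental group is a finitely generated virtually free quotient of $G$. Letting the $N_u$ shrink, one recovers the well-known facts that $G$ is residually finite and induces the full profinite topology on each vertex group.

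The next proposition is a version, for transporters of homomorphisms, of Dyer's theorem on amalgams over finite subgroups \cite{Dyer2}.

\begin{df}
Let $N$ be a normal subgroup of finite index in a residually finite group $B$. The pair $(B,N)$ has \emph{property $(*)$} if
\[\Tr_{\wh B}(\alpha,\beta)\subseteq\Tr_B(\alpha,\beta)\,\ov N\]
for all homomorphisms $\alpha,\beta$ from a finite group to $B$.
\end{df}

Property $(*)$ for $(B,B)$ says that such homomorphisms are conjugate in $B$ whenever they are conjugate in $\wh B$. Property $(*)$ for all $N$ says that their transporters are dense.

\begin{prop}\label{combination}
Let $N$ be a normal subgroup of finite index in $G$. If $(\GA(u),N\cap\GA(u))$ has property $(*)$ for every vertex $u$, then so does $(G,N)$.
\end{prop}

\begin{proof}
Let $H$ be finite, let $\alpha,\beta:H\to G$, and let $\gamma\in\Tr_{\wh G}(\alpha,\beta)$. After conjugating $\alpha$ and $\beta$ we may assume that $\alpha(H)\leq\GA(v)$ and $\beta(H)\leq\GA(w)$ for some vertices $v,w$. For each vertex $u$ let $\mathcal L_u$ be the finite set of homomorphisms $H\to\GA(u)$ that factor through an incident edge group, together with $\alpha$ if $u=v$ and $\beta$ if $u=w$.

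By the hypothesis and compactness, we can choose subgroups $N_u\leq N\cap\GA(u)$ as above so that the following holds for all $\lambda,\mu\in\mathcal L_u$:
\begin{equation}\label{lift}
\text{if $b\in\GA(u)$ conjugates $\lambda$ to $\mu$ modulo $N_u$, then } b\in\Tr_{\GA(u)}(\lambda,\mu)\,N.
\end{equation}
Let $R$ be the corresponding virtually free quotient. The map $G\to G/N$ factors through $R$. By Proposition \ref{vf} there is $g\in R$ that conjugates $\alpha$ to $\beta$ in $R$ and has the same image as $\gamma$ in $G/N$.

Let $\tilde v,\tilde w$ be the standard lifts of $v,w$ to the Bass--Serre tree of $R$. The geodesic from $\tilde w$ to $g\tilde v$ gives an expression
\[g=b_0t_{e_1}b_1\cdots t_{e_n}b_n,\]
where $e_1\dots e_n$ is a path from $w$ to $v$ in $Y$ and the $b_i$ lie in the finite vertex groups along this path. Put $g_i=b_0t_{e_1}\cdots t_{e_{i-1}}b_{i-1}$. The stabiliser of the $i$-th edge of the geodesic is $g_i\partial_{e_i}(\GA(e_i))g_i^{-1}$. The group $\beta(H)$ fixes both ends of the geodesic, hence all of it. Therefore $g_i^{-1}\beta g_i=\partial_{e_i}\eta_i$ in $R$ for some homomorphisms $\eta_i:H\to\GA(e_i)$.

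Put $\mu_0=\beta$ and $\lambda_n=\alpha$, and for $1\leq i\leq n$ put $\lambda_{i-1}=\partial_{e_i}\eta_i$ and $\mu_i=\partial_{\bar e_i}\eta_i$. Then $b_i$ conjugates $\lambda_i$ to $\mu_i$ in its finite vertex group. By \eqref{lift} there is an element $b_i'$ of the corresponding vertex group of $G$ that conjugates $\lambda_i$ to $\mu_i$ and has the same image as $b_i$ in $G/N$. Also $t_{e_i}$ conjugates $\mu_i$ to $\lambda_{i-1}$ in $G$. Hence $b_0't_{e_1}b_1'\cdots t_{e_n}b_n'$ lies in $\Tr_G(\alpha,\beta)$, and it is congruent to $\gamma$ modulo $\ov N$.
\end{proof}

\begin{lemma}\label{abelian}
Let $B$ have an abelian normal subgroup $A$ of finite index and finite exponent. Then $B$ is residually finite, and $(B,N)$ has property $(*)$ for every normal subgroup $N$ of finite index.
\end{lemma}

\begin{proof}
An abelian group of finite exponent is a direct sum of finite cyclic groups, and so is residually finite. It follows that $B$ is residually finite and that every subgroup of $A^n$ is closed in $B^n$.

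We may assume that $N\leq A$. Let $x\in B^n$. The map $d:N\to A^n$ given by $d(a)=([a,x_i])_i$ is a homomorphism. The orbit of $x$ under conjugation by $N$ is the coset $d(N)x$, which is closed. Let $y\in B^n$ and $\gamma\in\Tr_{\wh B}(x,y)$, and write $\gamma=b\nu$ with $b\in B$ and $\nu\in\ov N$. Then $b^{-1}yb$ lies in the closure of the $N$-orbit of $x$, so it equals $axa^{-1}$ for some $a\in N$. Thus $ba\in\Tr_B(x,y)$ and $\gamma\in ba\ov N$.
\end{proof}

\begin{cor}\label{dense}
Let $G$ be the fundamental group of a finite graph of groups with finite edge groups and virtually abelian vertex groups of finite exponent. Suppose that $G$ also acts on a tree with finite vertex stabilisers. Then $G$ has dense transporters.
\end{cor}

\begin{proof}
Theorem \ref{A} deals with infinite subgroups and with the tuples that generate them. Proposition \ref{combination} and Lemma \ref{abelian} deal with tuples that generate finite subgroups. If $H$ and $K$ are finite, then their transporter, in $G$ or in $\wh G$, is the finite union of the transporters from the inclusion of $H$ to the isomorphisms $H\to K$. So it is dense as well.
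\end{proof}

\begin{obs}
By Serre's description of the quotient graph \cite[Chapter II, \S2]{Serre}, Corollary \ref{dense} applies to the Drinfeld modular groups $GL_2(\OO)$, where $|S|=1$.
\end{obs}

\section{Lattices in groups of rank one}

In this section $\bG$ has rank one over a non-archimedean local field $k$. Lemma \ref{abelian} worked because every subgroup of an abelian group of finite exponent is closed. If $\bU$ is not commutative, the commutators in a cusp group generate an infinite elementary abelian group. We show that only countably many of its subgroups of finite index are open in the induced topology.

\begin{lemma}\label{heisenberg}
Suppose that $k$ has characteristic $p$ and that $\bU$ is not commutative. Let $\La$ be a discrete cocompact subgroup of $\bU(k)$. Then there are a subgroup $\La'$ of index $p$ in $\La$ and non-trivial elements $x,y\in\La'$ which are conjugate in $\La$ and in every finite quotient of $\La'$, but not in $\La'$.
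\end{lemma}

\begin{proof}
Let $Z_1\neq0$ be the $k$-span of $\omega(V,V)$. Call a finite tuple $u=(u_1,\dots,u_d)$ of elements of $\La$ \emph{spanning} if the $\dot u_i$ span $V$. A subgroup of finite index in $\La$ has cocompact image in $V$, so it contains a spanning tuple. For a spanning tuple $u$ put
\[D(u)=\{[\lambda_1,u_1]\cdots[\lambda_d,u_d]\mid\lambda_i\in\La\}.\]
This is the image of the cocompact subgroup $\dot\La^d$ of $V^d$ under the linear surjection $V^d\to Z_1$, $(v_i)\mapsto\sum\omega(v_i,\dot u_i)$. So $D(u)$ is a cocompact subgroup of $Z_1$. It lies in the discrete group $\La\cap Z_1$, and hence has finite index in it. Every normal subgroup of finite index in $\La$ contains some $D(u)$. Since $\La$ is countable, there are only countably many subgroups $D(u)$.

Choose $x\in\La$ with $\omega(V,\dot x)\neq0$, and consider the homomorphism
\[c:\La\to\La\cap Z_1,\qquad c(\lambda)=[\lambda,x].\]
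Its image $I$ is cocompact in a non-zero vector space, so it is an infinite elementary abelian $p$-group. There are uncountably many homomorphisms $I\to\F_p$, and only countably many of them vanish on some $I\cap D(u)$. Let $\theta$ be one that vanishes on none. Then
\begin{equation}\label{theta}
I=(\ker\theta)(I\cap N)\quad\text{for every subgroup $N$ of finite index in $\La$.}
\end{equation}

Put $\La'=\ker(\theta c)$, choose $z\in I$ with $\theta(z)\neq0$, and let $y=zx$. Both $x$ and $y$ commute with $x$, so they lie in $\La'$. They are non-trivial because $\dot y=\dot x\neq0$. We have $\lambda x\lambda^{-1}=c(\lambda)x$. So the class of $x$ in $\La$ is $Ix$, which contains $y$, while its class in $\La'$ is $(\ker\theta)x$, which does not. By \eqref{theta} these two sets have the same image in every finite quotient of $\La'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(d)$\Rightarrow$(c). By Theorem \ref{structure}, the hypotheses of Corollary \ref{dense} hold.

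(c)$\Rightarrow$(a),(b). A normaliser is a transporter, which gives (b). Let $\G'$ have finite index in $\G$, and let $x,y\in\G'$ be conjugate in $\wh{\G'}$. The open subgroup $\wh{\G'}$ of $\wh\G$ meets $\ov{\Tr_\G(x,y)}$, so it meets $\Tr_\G(x,y)$. This gives (a).

It remains to show that (a) and (b) both fail when $\G$ is not cocompact and $\bU$ is not commutative. We may assume that $\G$ is residually finite. Let $B=\G\cap\bP(k)$ be a cusp group that occurs as a vertex group in Theorem \ref{structure}. Apply Lemma \ref{heisenberg} to $\La=\G\cap\bU(k)$ to obtain $\La'$, $x$ and $y$.

Since $\G$ induces the full profinite topology on $B$, there is a normal subgroup $N$ of finite index in $\G$ with $N\cap B\leq\La'$. Put $\G'=N\La'$, so that $\G'\cap B=\La'$. The elements $x$ and $y$ are conjugate in every finite quotient of $\G'$. By (U3), an element of $\G'$ conjugating $x$ to $y$ would lie in $\G'\cap B=\La'$, which is impossible. So $\G'$ is not conjugacy separable and (a) fails.

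For (b) we use the link between centralisers and subgroups of finite index found in \cite{CZfinite,Min}. Take $\gamma\in\wh{\G'}$ and $\lambda\in\La$, both conjugating $x$ to $y$. Then $\lambda^{-1}\gamma$ centralises $x$. Suppose that (b) holds for the finite group $H=\langle x\rangle$. As in the proof of Proposition \ref{vf}, it follows that $\lambda^{-1}\gamma\in\ov{C_\G(x)}$. So $\lambda C_\G(x)$ meets the open subgroup $\wh{\G'}$, and $x$ and $y$ are conjugate in $\G'$. This is a contradiction.
\end{proof}

Arithmetic lattices are residually finite, so this proof also shows that Theorem \ref{A}(b) is false for finite $H$, even for cyclic $H$.

\section{Conjugacy separability of arithmetic groups}

Throughout this section $K$ is a global function field of characteristic $p$ and $\G\leq\bG(K)$ is $S$-arithmetic. The profinite topology of $\G$ is at least as fine as the congruence topology. In particular $\G$ is residually finite.

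Suppose first that $\rk_S\bG=1$ and that $\bP=\bM\bU$ is a cusp, so that $S=\{v\}$. We use (U1)--(U3) over $K$. Put
\[B=\G\cap\bP(K),\qquad\La=\G\cap\bU(K),\]
and let $A$ be the image of $\La$ in $W$. The group $B$ is locally finite.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item The finite group $B/\La$ has order prime to $p$.
\item $A$ is a subgroup of finite index in an $\OO$-lattice of $W$. If $\G$ is a congruence subgroup, then $A$ contains an $\OO$-lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $B/\La$ embeds in $\bM(K_v)$. A torus over $K_v$ has no points of order $p$, so an element of order $p$ would lie in the derived group of $\bM$. That group is simply connected and $K_v$-anisotropic. By \cite{BrT}, its group of $K_v$-points is a product of groups $SL_1(D)$ for division algebras $D$. In $D$ the equation $d^p=1$ reads $(d-1)^p=0$, which forces $d=1$.

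(b) The group $\La$ is relatively compact in $\bU(\A)$, so $A$ is contained in an $\OO$-lattice. The projection $\bU(K)\to W$ has a continuous section $s$ with $s(0)=1$. If $\G$ is a congruence subgroup, then $s^{-1}(\La)$ is a neighbourhood of $0$ contained in $A$. In general $\G$ is commensurable with a congruence subgroup, so $A$ is commensurable with an $\OO$-lattice.
\end{proof}

\begin{prop}\label{sufficient}
If $\G$ is congruence at $\bP$, then $(B,B)$ has property $(*)$.
\end{prop}

\begin{proof}
Let $H$ be finite and let $\alpha,\beta:H\to B$ be conjugate in $\wh B$. They have the same kernel, so we may take them to be injective. After conjugating $\beta$, we may assume that $\beta$ is a limit of conjugates of $\alpha$ by elements of $\La$. In particular $\alpha$ and $\beta$ agree modulo $\La$.

By Lemma \ref{basic}(a), $H_0=\alpha^{-1}(\La)$ is a normal Sylow $p$-subgroup of $H$. Let $Q$ be a complement to it. In the finite group $E=\langle\alpha(Q),\beta(Q)\rangle$, both $\alpha(Q)$ and $\beta(Q)$ are complements to the normal $p$-subgroup $E\cap\La$. By the Schur--Zassenhaus theorem they are conjugate under $E\cap\La$. Since $\alpha$ and $\beta$ agree modulo $\La$, we may therefore assume that $\alpha=\beta$ on $Q$.

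Take a net $\lambda_i\in\La$ with $\lambda_i\alpha\lambda_i^{-1}\to\beta$. It converges in the congruence topology too. For $q\in Q$ we have $[\lambda_i,\alpha(q)]\to1$, and so $\dot\lambda_i-\alpha(q)\dot\lambda_i\to0$ in $W$. For $h\in H_0$ let $w_h$ be the image of $\alpha(h)$ in $W$. Then
\[\omega(\dot\lambda_i,w_h)=[\lambda_i,\alpha(h)]\longrightarrow z_h:=\beta(h)\alpha(h)^{-1},\]
and $z_h\in Z$ because $Z$ is closed. Consider the $K$-linear map
\[\Phi:W\to\prod_{q\in Q}W\times\prod_{h\in H_0}Z,\qquad
\Phi(w)=\big((w-\alpha(q)w)_q,\ (\omega(w,w_h))_h\big).\]
We have shown that $(0,(z_h)_h)$ lies in the closure of $\Phi(A)$.

In suitable bases $\Phi$ is a coordinate projection followed by a coordinate inclusion, so it takes open subgroups to closed subgroups. By hypothesis $A$ is open. Hence there is $a\in A$, fixed by $\alpha(Q)$, with $\omega(a,w_h)=z_h$ for all $h\in H_0$.

A preimage of $a$ in $\La$ lies in a finite $\alpha(Q)$-invariant $p$-subgroup of $\La$. Fixed points of a coprime action lift from quotients, so $a$ has a preimage $\lambda\in\La$ that centralises $\alpha(Q)$. Then $\lambda\alpha\lambda^{-1}$ agrees with $\beta$ on $Q$ and on $H_0$, and hence on $H$.
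\end{proof}

For the converse we need to know that, on commutators, the profinite topology of $\La$ is no finer than the congruence topology. This holds even when $A$ contains no $\OO$-lattice.

\begin{lemma}\label{commutators}
Let $A'$ be a subgroup of finite index in an $\OO$-lattice $L$ of $W$. Then the subgroup of $Z$ generated by $\omega(A',A')$ contains $\omega(rL,L)$ for some non-zero $r\in\OO$.
\end{lemma}

\begin{proof}
Let $[L:A']=p^m$. Choose a non-constant $t\in\OO$, and let $r$ be the product of all monic polynomials in $\F_p[t]$ of degree at most $2m$. By the Cayley--Hamilton theorem, $r$ annihilates every $\OO$-module of order at most $p^{2m}$.

Let $\eta:Z\to\F_p$ be an additive map that vanishes on $\omega(A',A')$, and put
\[L_\eta=\{w\in L\mid\eta(\omega(w,L))=0\}.\]
This is an $\OO$-submodule of $L$, since $\omega(sw,w')=\omega(w,sw')$ for $s\in\OO$. It contains the kernel of the map $A'\to\operatorname{Hom}(L/A',\F_p)$ induced by $\eta\omega$, so its index is at most $p^{2m}$. Thus $rL\subseteq L_\eta$, which means that $\eta$ vanishes on $\omega(rL,L)$. The lemma follows, because a subgroup of the $\F_p$-vector space $Z$ is the intersection of the kernels of the functionals that vanish on it.
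\end{proof}

\begin{prop}\label{necessary}
If $\G$ is not congruence at $\bP$, then $\G$ is not simultaneously conjugacy separable.
\end{prop}

\begin{proof}
Let $L$ be an $\OO$-lattice containing $A$. The subgroups $A+rL$, for $0\neq r\in\OO$, form a finite directed family. Its smallest member contains an $\OO$-lattice, so it is different from $A$. Hence there is an element $a\notin A$ that belongs to $A+rL$ for every $r\neq0$.

Choose $x_1,\dots,x_d\in\La$ whose images form a basis of $V$. Put
\[z_i=\omega(a,\dot x_i),\qquad y_i=z_ix_i.\]
Let $N$ be a subgroup of finite index in $\La$. Applying Lemma \ref{commutators} to its image in $W$, we find $r\neq0$ with $\omega(rL,L)\subseteq N$. Choose $\lambda\in\La$ with $a-\dot\lambda\in rL$. Then
\[y_i=\omega(a-\dot\lambda,\dot x_i)\,\lambda x_i\lambda^{-1}\in N\lambda x_i\lambda^{-1}\qquad(1\leq i\leq d).\]
So the $y_i$ lie in $\La$, and the tuples $x$ and $y$ are conjugate in every finite quotient of $\G$.

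Suppose that some $b\in\G$ conjugates $x$ to $y$. By (U3), $b\in B$. It acts trivially on $V$, so it fixes every value of $\omega$, and in particular every $z_i$. Therefore $b^jx_ib^{-j}=z_i^jx_i$ for all $j\geq1$. By Lemma \ref{basic}(a) there is $j\equiv1\pmod p$ such that $\mu=b^j$ lies in $\La$. Then $\omega(\dot\mu,\dot x_i)=z_i=\omega(a,\dot x_i)$ for all $i$. Since $\omega$ has trivial radical on $W$, we get $a=\dot\mu\in A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Necessity is Proposition \ref{necessary}. Suppose that $\G$ is congruence at every cusp. Theorem \ref{structure} and Propositions \ref{sufficient} and \ref{combination} show that $(\G,\G)$ has property $(*)$. This settles the tuples that generate finite subgroups, and hence the finite subgroups. Theorem \ref{A}(b) settles the remaining tuples and finitely generated subgroups. The last assertion of the theorem follows from Lemma \ref{basic}(b).
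\end{proof}

\begin{obs}
If $\G$ is not congruence at $\bP$, then neither is any subgroup of finite index in $\G$. So when $\bU$ is not commutative, Theorems \ref{B} and \ref{C} show that a congruence subgroup, although simultaneously conjugacy separable, has a subgroup of finite index which is not even virtually so.
\end{obs}

We now drop the assumption on the rank. As over number fields \cite{Stebe,PR}, Theorem \ref{D} comes from the class numbers of a torus. In characteristic $p$ it is easy to make these large, because the units of a local field are not topologically finitely generated.

\begin{proof}[Proof of Theorem \ref{D}]
Let $c$ be the order of the congruence kernel. Since $\G$ is infinite, $\bG(K)$ is dense in $\bG(\A)$ by strong approximation \cite{Prasad}. So the closure $\KK$ of $\G$ in $\bG(\A)$ is a compact open subgroup. It follows that $\G$ is Zariski dense and has finite index in $\bG(K)\cap\KK$.

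\medskip
\noindent\emph{Step 1. A torus.} The roots of unity of degree at most $\dim\bG$ over $K$ are finite in number. Let $n$ be a common multiple of their orders. By Zariski density there is $\delta\in\G$ such that $\gamma=\delta^n$ is regular semisimple. The eigenvalues of $\operatorname{Ad}\delta$ have degree at most $\dim\bG$ over $K$. Hence no root of $\bG$ takes a root of unity as its value on $\gamma$, and all non-zero powers of $\gamma$ are regular. As $\bG$ is simply connected, the centraliser of each of these powers is the same maximal $K$-torus $\bT$.

Let $\TT$ be the maximal compact subgroup of $\bT(\A)$. The group $\Delta=\bT(K)\cap\TT$ is finitely generated by the unit theorem. Choose a place $w\notin S$ at which $\bT$ splits, and denote components at $w$ by a subscript. The group $\TT_w$ is a power of the unit group of $K_w$, so it has an infinite elementary abelian continuous quotient. Therefore $\TT_w$ has an open subgroup $\UU$ of index greater than $2c$ that contains $\Delta$ and the finite centre of $\bG(K_w)$.

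\medskip
\noindent\emph{Step 2. We may assume that $\bT(K_w)\cap\KK_w\leq\UU$.} Fix a Borel $K_w$-subgroup containing $\bT$, and parametrise its simple root subgroups by maps $x_\rho$. For $s\in K_w$ put $u_s=\prod_\rho x_\rho(s)$. Let $t\in\bT(K_w)\cap u_s\KK_wu_s^{-1}$. Then $t\in\TT_w$, and $t^{-1}u_s^{-1}tu_s$ lies in the compact set $\TT_w\KK_w$. This element belongs to the unipotent radical of the Borel subgroup, and its coordinate at the simple root $\rho$ is $(1-\rho(t)^{-1})s$. So, as $|s|\to\infty$, all the $\rho(t)$ tend to $1$, uniformly in $t$. The common kernel of the simple roots is the centre. By compactness of $\TT_w$ we get
\[\bT(K_w)\cap u_s\KK_wu_s^{-1}\leq\UU\]
when $|s|$ is large. Choose $g\in\bG(K)\cap u_s\KK_w$. Now replace $\bT$, $\TT$, $\Delta$ and $\UU$ by their conjugates under $g^{-1}$, and $\gamma$ by a positive power of $g^{-1}\gamma g$ that lies in $\G$.

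\medskip
\noindent\emph{Step 3. Many classes.} Choose $t_0,\dots,t_{2c}\in\TT_w\leq\bT(\A)$ in distinct cosets of $\UU$. Write $t_i=g_ik_i$ with $g_i\in\bG(K)$ and $k_i\in\KK$. Since $t_i$ commutes with $\gamma$,
\[\gamma_i:=g_i^{-1}\gamma g_i=k_i\gamma k_i^{-1}\in\bG(K)\cap\KK.\]
After replacing $\gamma$ by a power, all the $\gamma_i$ lie in $\G$.

Suppose that $h\gamma_ih^{-1}=\gamma_j$ with $h\in\G$. Then $\tau=g_jhg_i^{-1}$ centralises $\gamma$, so $\tau\in\bT(K)$. Moreover
\[t_j^{-1}\tau t_i=k_j^{-1}hk_i\in\bT(\A)\cap\KK\leq\TT.\]
Hence $\tau\in\Delta$. Taking components at $w$ and using Step 2, we obtain $t_j^{-1}t_i\in\UU$, so $i=j$. Thus the $2c+1$ elements $\gamma_i$ are pairwise non-conjugate in $\G$.

The map $\wh\G\to\KK$ is onto and its kernel has order $c$. Lifting $k_i$ to $\wh\G$, we see that $\gamma_i$ is conjugate in $\wh\G$ to one of the $c$ preimages of $\gamma$. So three of the $\gamma_i$, say $\gamma_0,\gamma_1,\gamma_2$, are conjugate in $\wh\G$, and $\G$ is not conjugacy separable.

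Finally, $\gamma_1$ and $\gamma_2$ cannot both be conjugate to $\gamma_0^{-1}$ in $\G$. Hence one of the infinite cyclic groups $\langle\gamma_1\rangle$, $\langle\gamma_2\rangle$ is not conjugate to $\langle\gamma_0\rangle$, although their closures are conjugate in $\wh\G$. So $\G$ is not subgroup conjugacy separable.
\end{proof}

\end{document}
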